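\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\alia}{\mathfrak{A}}
\newcommand{\sh}{\mathcal{A}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\slie}{\mathfrak{sl}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Isomorphism Problem for Automorphic Lie Algebras\\ in Any Dimension}
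\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two Automorphic Lie Algebras on vector spaces are isomorphic, in every dimension, for all finite linear reduction groups and all actions, inner or outer, on a simple Lie algebra. Each algebra carries a family of flat connections of Dunkl type, parametrised by a polytope. The other actions which produce the same algebra are the monodromy representations at lattice points of this polytope. It follows that, among faithful actions of groups without reflections of order greater than two, the abstract Lie algebra determines the group and both of its actions. We list the irreducible reflection groups of rank at least three which can share an algebra. The same method solves the isomorphism problem, with pole orders taken into account, on all projective manifolds with vanishing first Betti number.

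\vspace{5mm}
\noindent\textbf{AMS Subject Classification Numbers}\\
17B65 (infinite-dimensional Lie algebras); 13A50 (invariant theory); 20F55 (reflection groups); 32S40 (monodromy).

\vspace{3mm}
\noindent\textbf{Key words}\\
Automorphic Lie Algebras, Equivariant Map Algebras, Dunkl Connections, Complex Reflection Groups
\end{abstract}

\section{Introduction}
Automorphic Lie Algebras consist of the regular maps from a variety $X$ to a simple complex Lie algebra $\g$ which commute with the action of a finite group $G$, the reduction group. They originate in the theory of Lax pairs, where $X$ is a punctured projective line \cite{LM}, and for general $X$ they are studied as equivariant map algebras \cite{NSS}. An early surprise in the subject was that the Lie algebra need not remember the group: the tetrahedral, octahedral and icosahedral groups can all produce the same algebra \cite{LS,KLS17}. The isomorphism problem asks for all coincidences of this kind, and for the reason behind them.

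In one variable the problem has been approached through normal forms. Knibbeler, Lombardo and Sanders \cite{KLS} showed that a hereditary algebra, one having a Cartan subalgebra with constant spectrum, is encoded by a cocycle on the root system. Knibbeler \cite{K} computed this cocycle when the action on $\g$ extends to $\mathrm{SL}_2(\C)$, derived isomorphisms from it, and asked for the converse. The local structure on a curve is governed by Kac coordinates \cite{DKL}, in line with the description of parahoric group schemes as invariants \cite{BS,DH}. Neither tool suffices in several variables. If $X$ is a vector space, a Cartan subalgebra with constant spectrum evaluates at the origin to a Cartan subalgebra of $\g$ fixed by $G$, so it can exist only when $G$ acts on $\g$ through a torus. Moreover, two algebras with the same quotient space and the same Kac coordinates along every divisor need not be isomorphic (Example \ref{ex:S4}).

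In this paper we solve the isomorphism problem on vector spaces of any dimension. Let $G\subset\GL(V)$ act on $\g$. For each reflecting hyperplane $H=\ker\alpha_H$, with pointwise stabiliser $G_H$, choose equivariantly an element $\xi_H$ of the centre of $\g^{G_H}$. Then
\[
d+\sum_H \ad(\xi_H)\,\frac{d\alpha_H}{\alpha_H}
\]
is a flat connection. Our main result (Theorem \ref{thm:main}) is that a second Automorphic Lie Algebra is isomorphic to the first if and only if the quotient spaces, with their branch divisors, can be identified in such a way that the second action is the monodromy of this connection, for some $\xi$ in an explicit polytope $P$. The second algebra may live on any normal affine variety.

The theorem has three main consequences. First, for a given linear group and a given identification of quotients, the actions which reproduce the algebra are indexed by the lattice points of $P$, and every lattice point occurs (Theorem \ref{thm:lattice}). Secondly, coincidences between different linear groups are caused by reflections of order at least three: without them the Lie algebra determines the group and its actions (Theorem \ref{thm:rigid}). For irreducible reflection groups of rank at least three we list all groups involved in a coincidence (Corollary \ref{cor:list}). Thirdly, the classification agrees with that of the germs at the origin (Proposition \ref{prop:germ}), so it describes the local structure of equivariant map algebras with simple base on all smooth varieties. There are parallel results on projective manifolds, for isomorphisms which respect pole orders (Theorems \ref{thm:proj} and \ref{thm:projrigid}). The polyhedral coincidences are their simplest instance.

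For $\g=\slie(U)$, with $U$ a $G$-module, the connection above is the Dunkl or Knizhnik--Zamolodchikov connection used to construct Hecke algebras of complex reflection groups \cite{BMR}. The closest precedent for our method is Opdam's use of it, at integral parameters, to relate the equivariant vectors of different representations of one reflection group \cite{Op}. What is new here is that the construction works for every $\g$ and $G$, and above all that it accounts for every isomorphism. We also rely on Deligne's theory of regular singular connections \cite{De70}. The use of the centroid in this problem was suggested by Neher, as reported in \cite{K}.

Section \ref{sec:mirror} describes the algebras near a branch divisor, and Section \ref{sec:conn} translates isomorphisms into flat connections. The main theorem is proved in Section \ref{sec:linear} and its consequences for reduction groups are drawn in Section \ref{sec:groups}. Section \ref{sec:proj} treats projective varieties. An appendix contains examples.

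\section{Equivariant Maps along a Mirror}
\label{sec:mirror}
In this section we fix notation and show that isomorphisms respect the automorphic functions.

A \emph{datum} $(X,G,\rho)$ consists of an irreducible normal quasi-projective complex variety $X$, a finite group $G\subset\Aut(X)$, and a homomorphism $\rho:G\to\Aut(\g)$ with $\g$ simple. It is \emph{linear} if $X$ is a vector space $V$ and $G\subset\GL(V)$. Objects attached to a second datum carry a prime. Let $\pi:X\to Y=X/G$ be the quotient map and put
\[
\sh=\big(\pi_*(\g\otimes\cO_X)\big)^G .
\]
This is a coherent sheaf of $\cO_Y$-Lie algebras, whose sections are the maps with $f(\gamma p)=\rho(\gamma)f(p)$. We use the same letter for its analytification. Since $X$ is normal, sections extend across subvarieties of codimension two. For affine $X$ the \emph{Automorphic Lie Algebra} is $\alia=\sh(Y)$, a module over the ring $T=\cO(Y)$ of automorphic functions.

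A \emph{mirror} is a prime divisor $H\subset X$ with nontrivial pointwise stabiliser $G_H$. The nontrivial elements of $G_H$ are \emph{reflections}. The group $G_H$ is cyclic, and we denote its order by $\nu_H$. We assume throughout that
\begin{equation}
\label{eq:R}
\rho(G_H)\ne1\quad\text{for every mirror }H.
\end{equation}
This holds if $\rho$ is injective, and in general it costs nothing.

\begin{Lemma}
Every Automorphic Lie Algebra comes from a datum satisfying \eqref{eq:R}. If the original datum is linear, the new one can be taken linear.
\end{Lemma}
\begin{proof}
In general, divide $X$ and $G$ by $\ker\rho$. In the linear case let $N$ be the normal subgroup generated by the reflections in $\ker\rho$. By the Chevalley--Shephard--Todd theorem $\cO(V)^N$ is a polynomial ring, and its generators can be chosen to span a $G$-module. Hence $(V/N,G/N,\rho)$ is a linear datum with the same algebra. Repeat until $N=1$.
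\end{proof}

Let $D\subset Y$ be the image of the union of the mirrors. Put $Y^\circ=Y_{\rm reg}\setminus D$ and $X^\circ=\pi^{-1}(Y^\circ)$. By purity of the branch locus, $X^\circ\to Y^\circ$ is an unramified Galois cover with group $G$. The complement of $X^\circ$ consists of the mirrors and a set of codimension at least two.

At a general point of a mirror $H$ there are holomorphic coordinates $(x,y)=(x,y_2,\dots,y_n)$ in which a generator $\theta_H$ of $G_H$ acts by $(x,y)\mapsto(\zeta x,y)$, where $\zeta=e^{2\pi\im/\nu}$ and $\nu=\nu_H$. Then $t=x^\nu$ and $y$ are coordinates on $Y$. Let $\g_j$ be the $\zeta^j$-eigenspace of $\rho(\theta_H)$. The Killing form pairs $\g_j$ perfectly with $\g_{-j}$, and $\g_0$ is reductive in $\g$ \cite[Lemma 8.1]{Kac}. In particular the centre $\z_H$ of $\g_0$ consists of commuting semisimple elements. In these coordinates
\begin{equation}
\label{eq:local}
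\sh=\bigoplus_{j=0}^{\nu-1}\cO_Y\,x^j\g_j .
\end{equation}
The fibre of $\sh$ at a point with $t=0$ is therefore the graded Lie algebra
\[
Q=\g_0\oplus Q_+,\qquad Q_+=\bigoplus_{0<j<\nu}x^j\g_j ,
\]
in which brackets of degree at least $\nu$ vanish.

\begin{Lemma}
\label{lem:centroid}
For affine data, every isomorphism of complex Lie algebras $\alia\to\alia'$ is given by an isomorphism $\psi:Y\to Y'$ and an isomorphism $\phi:\sh\to\psi^*\sh'$ of sheaves of $\cO_Y$-Lie algebras. For linear data, the same holds for the Lie algebras of holomorphic germs at the origin, with $\psi$ a biholomorphic germ. For any such pair $(\psi,\phi)$, on any two data, $\psi(D)=D'$.
\end{Lemma}
\begin{proof}
Let $K$ be the fraction field of $T$. By Galois descent $\alia\otimes_TK$ is a form of $\g$, hence central simple, and so $\alia$ has trivial centre. Let $c$ be in the centroid of $\alia$, that is, $c$ is $\C$-linear and $c[a,b]=[ca,b]$. For $f\in T$,
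\[
[c(fa),b]=c[a,fb]=[ca,fb]=[f\,ca,b],
\]
so $c$ is $T$-linear. It is thus multiplication by an element of $K$. This element preserves a finitely generated faithful $T$-module, so it lies in the normal ring $T$. Hence $T$ is the centroid, and an isomorphism $\alia\to\alia'$ is semilinear over an isomorphism $T\to T'$. The argument applies equally to the local ring of holomorphic functions on $Y$.

Finally, the fibres of $\sh$ over $Y^\circ$ are simple, whereas $Q$ has the nilpotent ideal $Q_+$, which is nonzero by \eqref{eq:R}. Thus $\sh$ determines $D$.
\end{proof}

\begin{Lemma}
\label{lem:normaliser}
Near a general point of $H$, let $u$ be a $G_H$-equivariant meromorphic $\g$-valued function with poles only along $H$. If $[u,\sh]\subset\sh$, then $u$ is holomorphic.
\end{Lemma}
\begin{proof}
Suppose that $u$ has a pole of order $m>0$, and let $a\in\g_{-m}$ be a nonzero value of $x^mu$ on $H$. Since $[u,\g_0]$ is holomorphic, $[a,\g_0]=0$. Since $\ad u$ preserves the free module \eqref{eq:local}, its characteristic polynomial has holomorphic coefficients, and therefore $\ad a$ is nilpotent. By the Jacobson--Morozov theorem $[h,a]=2a$ for some $h\in\g$. As $a$ is homogeneous, we may replace $h$ by its component in $\g_0$. This gives $a=0$, a contradiction.
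\end{proof}

\section{Isomorphisms as Flat Connections}
\label{sec:conn}
Equivariant maps can be differentiated, but an isomorphism need not commute with differentiation. In this section we determine exactly how it can fail to do so.

\begin{Definition}[The polytope]
The \emph{exponents} of $\xi_H\in\z_H$ are the numbers
\[
\frac{j+\lambda}{\nu_H},\qquad 0<j<\nu_H,\quad \lambda\text{ an eigenvalue of }\ad\xi_H\text{ on }\g_j .
\]
Let $P$ be the set of families $\xi=(\xi_H)$, indexed by the mirrors, such that $\xi_H\in\z_H$, $\xi_{\gamma H}=\rho(\gamma)\xi_H$ for all $\gamma\in G$, and all exponents lie in the real interval $(0,1)$.
\end{Definition}

Since $\z_H$ acts faithfully and diagonally on $\g$, the set $P$ is a bounded convex polytope, open in its real span. It contains $0$.

\begin{Remark}
Suppose that $\rho(\theta_H)=\exp(2\pi\im\,\ad h/\nu_H)$ is inner, with $h$ in a Cartan subalgebra. The condition on $\xi_H$ says that $(h+\xi_H)/\nu_H$ lies in the same facet of the affine root hyperplane arrangement as $h/\nu_H$. In other words, the Kac coordinates may vary but their support may not. In dimension at least two the stabiliser of $H$ can be larger than $G_H$, and then equivariance can impose further conditions.
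\end{Remark}

\begin{Definition}
A $G$-equivariant holomorphic $\g$-valued $1$-form $\omega$ on $X^\circ$ is \emph{admissible}, with residue $\xi\in P$, if $\omega-\xi_H\,dx/x$ is holomorphic at the general points of each mirror $H$. It is \emph{flat} if $d\omega+\frac12[\omega\wedge\omega]=0$.
\end{Definition}

A flat admissible form defines a flat connection $\nabla_\omega=d+\ad\omega$ on $\sh|_{Y^\circ}$, acting by derivations. Its horizontal sections form a local system $\loc(\omega)$ of Lie algebras isomorphic to $\g$. Up to isomorphism, such a local system is the same as a conjugacy class of homomorphisms $\pi_1(Y^\circ)\to\Aut(\g)$. The local system $\loc=\loc(0)$ corresponds to the composite of $\pi_1(Y^\circ)\to G$ and $\rho$. In particular it has finite monodromy.

\begin{Lemma}
\label{lem:residue}
Let $\omega$ be admissible with residue $\xi$, and let $H$ be a mirror.
\begin{enumerate}
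\item[(a)] The form $[\omega\wedge\omega]$ is holomorphic at the general points of $H$.
\item[(b)] If $\omega$ is flat, then $\nabla_\omega$ is a logarithmic connection on $\sh$ at the general points of $\pi(H)$. Its residue is diagonalisable, and the eigenvalues are $0$ and the exponents of $\xi_H$. The monodromy around $\pi(H)$ has order dividing $m$ if and only if these exponents lie in $\frac1m\Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\omega=\omega_1\,dx/x+\sum_{k\ge2}\omega_k\,dy_k$. The forms $dx/x$ and $dy_k$ are $G_H$-invariant, so the coefficients are local sections of $\sh$. On $H$ they take values in $\g_0$, and $\omega_1=\xi_H$ is central in $\g_0$. Hence $[\omega_1,\omega_k]$ vanishes on $H$, which proves (a).

Covariant differentiation along $t\partial_t=\nu^{-1}x\partial_x$ and along $\partial_{y_k}$ preserves \eqref{eq:local}, so the connection is logarithmic. Its residue on $Q$ is $\nu^{-1}(\delta+\ad q)$, where $\delta=x\partial_x+\ad\xi_H$ and $q\in Q_+$. The derivation $\delta$ is diagonalisable, and it is invertible on $x^j\g_j$ for $0<j<\nu$ because the exponents are nonzero. For $b\in x^j\g_j$, conjugation by $\exp(\ad b)$ replaces $q$ by $q-\delta b$ plus terms of degree greater than $j$. We can thus remove $q$ degree by degree, and the residue is conjugate to $\delta/\nu$. Its eigenvalues lie in $[0,1)$, so no two differ by a nonzero integer. The local monodromy is therefore conjugate to $\exp(-2\pi\im\,\delta/\nu)$.
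\end{proof}

\begin{Theorem}
\label{thm:conn}
Consider two data and an isomorphism $\psi:Y\to Y'$ with $\psi(D)=D'$.
\begin{enumerate}
\item[(a)] If $\sh\cong\psi^*\sh'$ as sheaves of $\cO_Y$-Lie algebras, there is a flat admissible form $\omega$ with $\loc(\omega)\cong\psi^*\loc'$.
\item[(b)] Conversely, let $\omega$ be a flat admissible form with $\loc(\omega)\cong\psi^*\loc'$. Suppose that $\omega=\sum_kc_k\,df_k/f_k$, with $c_k\in\g$ and with $f_k$ invertible regular functions on $X^\circ$. Then $\sh\cong\psi^*\sh'$ as algebraic sheaves of $\cO_Y$-Lie algebras.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Transport the connection $d$ of $\sh'|_{Y'^\circ}$ to a flat connection $\nabla'$ on $\sh|_{Y^\circ}$. The difference $\nabla'-d$ is a $1$-form with values in derivations of the fibres. These are inner, so $\nabla'=d+\ad\omega$ for a flat equivariant form $\omega$ on $X^\circ$, and $\loc(\omega)\cong\psi^*\loc'$. It remains to prove that $\omega$ is admissible.

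Near a general point of a mirror $H$ write $\omega=\omega_1\,dx/x+\sum\omega_k\,dy_k$. By Lemma \ref{lem:residue}, applied to the zero form of each datum, both $d$ and $\nabla'$ are logarithmic on $\sh$. Hence $\ad\omega_1$ and the $\ad\omega_k$ preserve $\sh$. By \eqref{eq:local} the coefficients are then meromorphic, and by Lemma \ref{lem:normaliser} they are holomorphic.

Let $\xi(y)=\omega_1(0,y)\in\g_0$. The residue of $\nabla'$ preserves the filtration of $Q$ by powers of $x$, and acts on the $j$-th quotient as $(j+\ad\xi(y))/\nu$. Computed in the second datum, the same residue is diagonalisable with rational eigenvalues in $[0,1)$. So $\ad\xi(y)$ is diagonalisable on $\g_j$, and its eigenvalues $\lambda$ are rational and satisfy
\begin{equation}
\label{eq:ineq}
0\le j+\lambda<\nu\qquad(0\le j<\nu).
\end{equation}
By invariance of the Killing form, $-\lambda$ is an eigenvalue on $\g_{-j}$. For $j=0$, \eqref{eq:ineq} now gives $\lambda\ge0$ and $-\lambda\ge0$. Thus $\ad\xi(y)$ vanishes on $\g_0$, that is, $\xi(y)\in\z_H$. For $0<j<\nu$, \eqref{eq:ineq} applied to $\g_{\nu-j}$ gives $\nu-j-\lambda<\nu$, so $j+\lambda>0$. All exponents therefore lie in $(0,1)$.

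The function $\xi(y)$ is the residue of $\omega$ along $H$, and does not depend on the coordinates. Only countably many elements of $\z_H$ have rational eigenvalues, so it is a constant $\xi_H$ on the connected set of general points of $H$. Equivariance of $\omega$ implies that of $(\xi_H)$, and $\omega$ is admissible.

(b) The isomorphism of local systems defines a horizontal holomorphic isomorphism $\phi:\sh\to\psi^*\sh'$ over $Y^\circ$. Both connections are algebraic with regular singularities: the first by the form of $\omega$, the second because it is trivial on a finite cover. A horizontal holomorphic map between such connections is algebraic \cite[II.5.9]{De70}. At the general points of $D$ both connections are logarithmic, with residue eigenvalues in $[0,1)$, by Lemma \ref{lem:residue}. An extension of a flat bundle with this property is unique \cite[II.5.4]{De70}, so $\phi$ and $\phi^{-1}$ are holomorphic there. They are thus regular outside codimension two, and extend to all of $Y$.
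\end{proof}

The proof of (a) is analytic and local. We will also use it for holomorphic isomorphisms over the image of a ball.

\section{Automorphic Lie Algebras on Vector Spaces}
\label{sec:linear}
In this section the first datum is linear, so that each mirror is the kernel of a linear form $\alpha_H$. We show that the forms in Theorem \ref{thm:conn} can be taken with constant coefficients.

\begin{Lemma}
\label{lem:dunkl}
For every $\xi\in P$, the form $\omega_\xi=\sum_H\xi_H\,d\alpha_H/\alpha_H$ is flat and admissible, with residue $\xi$.
\end{Lemma}
\begin{proof}
The form is closed and equivariant and has the required poles. By Lemma \ref{lem:residue}(a) and Hartogs' theorem, $[\omega_\xi\wedge\omega_\xi]$ is holomorphic on $V$. It is also invariant under scaling of $V$, and a holomorphic $2$-form with this property is zero.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $(V,G,\rho)$ be a linear datum and $(X',G',\rho')$ any affine datum. Then $\alia$ and $\alia'$ are isomorphic as complex Lie algebras if and only if there are an isomorphism $\psi:Y\to Y'$ with $\psi(D)=D'$ and a point $\xi\in P$ such that
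\begin{equation}
\label{eq:main}
\loc(\omega_\xi)\cong\psi^*\loc'.
\end{equation}
More precisely, $\psi$ is induced by an isomorphism $\alia\to\alia'$ if and only if it satisfies these conditions for some $\xi$.
\end{Theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:dunkl} and Theorem \ref{thm:conn}(b).

Conversely, Lemma \ref{lem:centroid} and Theorem \ref{thm:conn}(a) provide $\psi$ and a flat admissible form $\omega$ with $\loc(\omega)\cong\psi^*\loc'$. Let $\xi$ be its residue. Then $\eta=\omega-\omega_\xi$ is holomorphic outside codimension two, hence on all of $V$. Let $m_s$ be multiplication by $s$ on $V$ and consider
\[
\omega_s=\omega_\xi+m_s^*\eta,\qquad 0\le s\le1 .
\]
For $s>0$ we have $\omega_s=m_s^*\omega$, and $m_s$ is equivariantly homotopic to the identity of $X^\circ$. Hence $\omega_s$ is flat and $\loc(\omega_s)\cong\loc(\omega)$. At $s=0$ we have $\omega_0=\omega_\xi$.

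Fix a base point and let $\mu_s:\pi_1(Y^\circ)\to\Aut(\g)$ be the monodromy of $\omega_s$. It depends continuously on $s\in[0,1]$. For $s>0$ it is conjugate to $\mu_1$, which has finite image. By continuity all $\mu_s$, including $\mu_0$, factor through the finite group $\pi_1(Y^\circ)/\ker\mu_1$. Conjugacy classes of homomorphisms from a finite group to a Lie group are open in the space of all homomorphisms, because the first cohomology vanishes \cite{We}. A path of homomorphisms therefore stays in one class. Thus $\mu_0$ is conjugate to $\mu_1$, which is \eqref{eq:main}.
\end{proof}

A finite group acting on a manifold is linear in suitable coordinates at each fixed point. The next result therefore extends Theorem \ref{thm:main} to the germs of Automorphic Lie Algebras on arbitrary smooth varieties.

\begin{Proposition}
\label{prop:germ}
The Automorphic Lie Algebras of two linear data are isomorphic if and only if their Lie algebras of holomorphic germs at the origin are isomorphic.
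\end{Proposition}
\begin{proof}
For any $G$-stable ball $U\subset V$ centred at $0$, the inclusion $(U\cap X^\circ)/G\subset Y^\circ$ is a homotopy equivalence.

Suppose that $\alia\cong\alia'$, and let $p\in V'$ lie over $\psi(0)$. The map $\pi_1((U\cap X^\circ)/G)\to G'$ induced by $\psi$ is then surjective. For small $U$ its image lies in a conjugate of the stabiliser of $p$. So $G'$ fixes $p$, and translation by $p$ identifies the germs at $p$ with those at $0$.

Conversely, suppose that the algebras of germs are isomorphic, and let $\psi$ be the biholomorphic germ of Lemma \ref{lem:centroid}. We first arrange that $\psi$ is polynomial. The Euler vector field of $V'$ descends to $Y'$; let $E$ be its pull-back by $\psi$. It is tangent to $D$, so it lifts to a $G$-invariant vector field $\tilde E$ near $0\in V$, first outside codimension two and then by Hartogs' theorem. The vector $\tilde E(0)$ is fixed by $G$ and annihilated by all invariant linear forms, so it is zero. The flow of $\im\tilde E$ at time $2\pi$ covers the identity of $Y$, and hence belongs to $G$. Thus $\im\tilde E$ generates a circle action commuting with $G$. By Cartan's linearisation theorem for compact groups, a $G$-equivariant change of coordinates makes $\tilde E$ linear and diagonal. Such a change preserves the algebra of germs.

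If $\ell$ is a linear eigenfunction of $\tilde E$ with eigenvalue $w$, then $\prod_\gamma\ell\circ\gamma$ is an eigenfunction of $E$ with eigenvalue $|G|w$ which vanishes at $0$. Therefore $w>0$. On both $Y$ and $Y'$, the polynomials are now exactly the finite sums of eigenfunctions. So $\psi$ is the germ of an algebraic isomorphism $Y\to Y'$, and by homogeneity it maps $D$ onto $D'$.

The isomorphism $\phi$ is defined over $U/G$ for a small ball $U$. The proof of Theorem \ref{thm:main} applies on $U$ and gives \eqref{eq:main} over $(U\cap X^\circ)/G$, hence over $Y^\circ$. Thus $\alia\cong\alia'$.
\end{proof}

\section{Reduction Groups by Lattice Points}
\label{sec:groups}
In this section we find all linear data with a given Automorphic Lie Algebra.

\begin{Lemma}
\label{lem:lift}
If $X$ is smooth and simply connected, the kernel of $\pi_1(Y^\circ)\to G$ is normally generated by the elements $\sigma_H^{\nu_H}$, where $\sigma_H$ is a small loop around $\pi(H)$.

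For two linear data, let $\psi:(Y,D)\to(Y',D')$ be an isomorphism which matches the orders $\nu_H$ along corresponding components. Then there is an isomorphism $\iota:G\to G'$, induced by a linear isomorphism $V\to V'$, such that $\psi^*\loc'$ is the local system of $\rho'\circ\iota$.
\end{Lemma}
\begin{proof}
The kernel is $\pi_1(X^\circ)$, which is normally generated by small loops around the mirrors. These map to conjugates of the $\sigma_H^{\nu_H}$. In the second statement $\psi$ therefore lifts to the unramified covers, and by normalisation to an isomorphism $\tilde\psi:V\to V'$. It satisfies $\tilde\psi\circ\gamma=\iota(\gamma)\circ\tilde\psi$ for an isomorphism $\iota$, and so does its derivative at $0$.
\end{proof}

Let $(V,G,\rho)$ be linear, let $G'\subset\GL(V')$ be a finite group, and let $\psi:(Y,D)\to(Y',D')$ be an isomorphism. Write $\nu'_H$ for the ramification order of $V'\to Y'$ along $\psi(\pi(H))$. The \emph{lattice points} of $P$ are the elements of the finite set
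\[
P(\nu')=\Big\{\xi\in P\ \Big|\ \text{the exponents of each $\xi_H$ lie in }\tfrac1{\nu'_H}\Z\Big\}.
\]

\begin{Theorem}
\label{thm:lattice}
For every $\xi\in P(\nu')$, the monodromy of $\omega_\xi$ factors, via $\psi$, through a homomorphism $\rho_\xi:G'\to\Aut(\g)$. Up to conjugacy, the $\rho_\xi$ are exactly the homomorphisms $\rho':G'\to\Aut(\g)$ for which there is an isomorphism $\alia\to\alia'$ inducing $\psi$.
\end{Theorem}
\begin{proof}
By Lemmas \ref{lem:residue}(b) and \ref{lem:lift}, the monodromy of $\omega_\xi$ factors through $G'$ if and only if $\xi\in P(\nu')$. In that case $\rho_\xi$ satisfies \eqref{eq:R}, since each $\xi_H$ has an exponent in $(0,1)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
\label{rem:finite}
Two choices of $\psi$ which induce the same bijection between the components of $D$ and $D'$ differ by an automorphism of $(Y',D')$ preserving each component. By Lemma \ref{lem:lift}, this changes the $\rho_\xi$ only by an element of the normaliser of $G'$ in $\GL(V')$. Once the quotients are identified, the isomorphism problem is thus reduced to finitely many monodromy representations, each with finite image.
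\end{Remark}

\begin{Theorem}
\label{thm:rigid}
Consider two linear data in which every reflection has order two. Then $\alia\cong\alia'$ if and only if there are a linear isomorphism $V\to V'$ and a Lie algebra isomorphism $\g\to\g'$ which carry $G$ to $G'$ and $\rho$ to $\rho'$.
\end{Theorem}
\begin{proof}
The condition is clearly sufficient. Suppose that $\alia\cong\alia'$, and take $\psi$ and $\xi$ as in Theorem \ref{thm:main}. Then $\xi\in P(\nu')$ with $\nu_H=\nu'_H=2$. Every exponent $(1+\lambda)/2$ equals $\frac12$, so $\xi=0$ and $\loc\cong\psi^*\loc'$. Lemma \ref{lem:lift} completes the proof.
\end{proof}

This covers all real linear groups, including the Weyl groups, and all subgroups of $\mathrm{SL}(V)$.

We turn to groups with reflections of higher order, in the notation of Shephard and Todd \cite{ST}. The symmetric group $S_{n+1}$ is taken in its reflection representation of dimension $n$.

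\begin{table}[ht]
\caption{Irreducible reflection groups of rank $n\ge3$ with a common pair $(Y,D)$.}
\label{tab}
\begin{center}
\begin{tabular}{ll}\hline
All reflections of order two & Some reflection of higher order\\ \hline
$S_4$ & $G_{25}$\\
$S_5$ & $G_{32}$\\
$G(2,1,3)$ & $G_{26}$, and $G(d,1,3)$ for $d\ge3$\\
$G(2e,e,n)$, \ $(e,n)\ne(1,3)$ & $G(de,e,n)$ for $d\ge3$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{Corollary}
\label{cor:list}
Two non-conjugate irreducible reflection groups of rank at least three have isomorphic Automorphic Lie Algebras, for some actions satisfying \eqref{eq:R}, if and only if they lie in the same row of Table \ref{tab} (with the same $e$ and $n$ in the last row).
\end{Corollary}
\begin{proof}
By the classification \cite{ST}, the right column contains all such groups with a reflection of order greater than two. Each has the same pair $(Y,D)$ as the group on its left. For the exceptional groups this is due to Orlik and Solomon \cite{OS}; see also \cite[Theorem 2.2]{Be}. For $G(de,e,n)$ with $d\ge2$, the basic invariants are $(x_1\cdots x_n)^d$ and the first $n-1$ elementary symmetric functions of the $x_k^{de}$, and in these coordinates $D$ does not depend on $d$.

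By Lemma \ref{lem:lift}, groups with only reflections of order two are determined by $(Y,D)$. Necessity now follows from Lemma \ref{lem:centroid}. For sufficiency take $\g=\slie(V)$, as in Example \ref{ex:natural}.
\end{proof}

For the infinite families the monodromy has a closed form. Let $\Lambda=\{a\in\Z^n: e\mid\sum a_k\}$. The group $G(de,e,n)$ is the quotient of $\Lambda\rtimes S_n$ by $de\Z^n$, so its actions on $\g$ can be regarded as actions of $\Lambda\rtimes S_n$. Let $H_k$ be the mirror $x_k=0$.

\begin{Proposition}
Let $G=G(de,e,n)$ and $G'=G(d'e,e,n)$ act on $\g$, where $d,d'\ge2$ and $n\ge3$. Then $\alia\cong\alia'$ if and only if, up to conjugation by $\Aut(\g)$ and by the normaliser of $G'$,
\[
\rho'(aw)=\exp\Big(\frac{2\pi\im}{de}\sum_ka_k\ad\xi_{H_k}\Big)\,\rho(aw)\qquad(a\in\Lambda,\ w\in S_n)
\]
for some $\xi\in P(\nu')$, where $\nu'$ equals $d'$ on the $H_k$ and $2$ on the other mirrors.
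\end{Proposition}
\begin{proof}
The divisor $D$ has two components. The image of the $H_k$ is smooth, while the other component has cuspidal singularities. By Remark \ref{rem:finite} we may therefore take for $\psi$ the identification by the basic invariants above. As in Theorem \ref{thm:rigid}, a lattice point vanishes on all mirrors other than the $H_k$. The elements $\xi_{H_k}$ commute, because $G_{H_k}$ preserves $H_l$ and so $\xi_{H_l}\in\g^{G_{H_k}}$.

Put $x_k=\exp(2\pi\im z_k/de)$. The complement in $Y$ of the first component of $D$ is the quotient of $z$-space by the affine action of $\Lambda\rtimes S_n$, independently of $d$. The substitution
\[
f(z)\mapsto\exp\Big(\frac{2\pi\im}{de}\sum_kz_k\ad\xi_{H_k}\Big)f(z)
\]
turns $\nabla_{\omega_\xi}$ into the trivial connection. It turns $\rho$-equivariance into equivariance for the right-hand side of the stated formula. That homomorphism is therefore $\rho_\xi$, and Theorem \ref{thm:lattice} applies.
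\end{proof}

\section{Projective Varieties}
\label{sec:proj}
In this section we return to the original setting of maps on a projective variety with restricted poles. Let $X$ be projective and let $F$ be an effective ample Cartier divisor on $Y$. The Automorphic Lie Algebra $\alia=\sh(Y\setminus F)$ is filtered by pole order:
\[
\alia_k=H^0(Y,\sh(kF)),\qquad k\ge0.
\]
An isomorphism is \emph{filtered} if it maps each $\alia_k$ onto $\alia'_k$. This is the natural notion for Lax pairs, which are specified by their pole orders.

\begin{Lemma}
\label{lem:filtered}
A filtered isomorphism $\alia\to\alia'$ exists if and only if there is an isomorphism $\psi:Y\to Y'$ with $\psi^*F'=F$ and $\sh\cong\psi^*\sh'$ as sheaves of $\cO_Y$-Lie algebras.
\end{Lemma}
\begin{proof}
Sufficiency is clear. Put $T=\cO(Y\setminus F)$ and $T_k=H^0(Y,\cO_Y(kF))$. The sheaf $\sh(mF)$ is globally generated for large $m$, and it is free and nonzero at the general points of $F$. Hence
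\[
T_k=\{f\in T: f\alia_m\subset\alia_{m+k}\text{ for all }m\}.
\]
By Lemma \ref{lem:centroid}, a filtered isomorphism therefore identifies the graded rings $\bigoplus T_k$ and $\bigoplus T'_k$, the elements $1\in T_1$ and $1\in T_1'$, and the graded modules $\bigoplus\alia_k$ and $\bigoplus\alia'_k$. Taking $\mathrm{Proj}$ recovers $Y$, $F$ and $\sh$.
\end{proof}

For smooth $X$ define
\[
P_0=\Big\{\xi\in P\ \Big|\ \sum_H\xi_H\otimes c_1(H)=0\text{ in }\g\otimes H^2(X,\C)\Big\}.
\]
On projective space the mirrors are hyperplanes, and the condition reads $\sum_H\xi_H=0$. It holds automatically if $\g^G=0$.

\begin{Theorem}
\label{thm:proj}
Let $X$ be a projective manifold with $H^1(X,\C)=0$. Each $\xi\in P_0$ is the residue of a unique admissible form $\omega_\xi$. This form is flat, and there are no other admissible forms.

For any second projective datum, a filtered isomorphism $\alia\to\alia'$ exists if and only if
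\[
\loc(\omega_\xi)\cong\psi^*\loc'
\]
for some isomorphism $\psi:(Y,D,F)\to(Y',D',F')$ and some $\xi\in P_0$. If $X'$ is smooth and simply connected, then Theorem \ref{thm:lattice} holds for filtered isomorphisms and such $\psi$, with $P_0$ in place of $P$.
\end{Theorem}
\begin{proof}
Let $\omega$ be admissible with residue $\xi$. Cover $X$ by open sets $U_a$ on which the mirrors have equations $f_{H,a}$. By Hartogs' theorem, $\omega-\sum_H\xi_H\,d\log f_{H,a}$ is holomorphic on $U_a$. Hence the cocycle $\sum_H\xi_H\,d\log(f_{H,a}/f_{H,b})$ is trivial in $\g\otimes H^1(X,\Omega^1)$. Up to a constant it represents $\sum\xi_H\otimes c_1(H)$, so $\xi\in P_0$.

Conversely, let $\xi\in P_0$. The linear relations among the classes $c_1(H)$ are spanned by integral relations. Since $H^1(X,\cO_X)=0$, a multiple of each integral relation is the divisor of a rational function. So there is a closed form $\omega_\xi=\sum c_k\,df_k/f_k$ with residue $\xi$, in which the $f_k$ are invertible on $X^\circ$. It is unique because $X$ has no holomorphic $1$-forms, and uniqueness implies equivariance.

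Let $\beta$ be a component of $[\omega_\xi\wedge\omega_\xi]$ in a basis of $\g$. By Lemma \ref{lem:residue}(a) it is holomorphic on $X$. On projective space this already gives $\beta=0$. In general we use the mixed Hodge structure on $H^2(X^\circ)$ \cite[\S3.2]{De71}, with Hodge filtration $\mathcal F$ and weight filtration $W$. The classes of the forms $(2\pi\im)^{-2}\,d\log f_k\wedge d\log f_l$ are rational and lie in $\mathcal F^2$. Hence $[\beta]\in\mathcal F^2\cap\overline{\mathcal F^2}$. As $[\beta]$ comes from $X$, it also lies in $W_2$, which is pure of weight two. Thus $[\beta]=0$. Logarithmic forms inject into the cohomology of $X^\circ$, so $\beta=0$ and $\omega_\xi$ is flat.

The criterion now follows from Lemmas \ref{lem:filtered} and \ref{lem:centroid} and Theorem \ref{thm:conn}. The last statement follows from Lemmas \ref{lem:residue}(b) and \ref{lem:lift}, as before.
\end{proof}

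Rigidity holds without any assumption on the first Betti number.

\begin{Theorem}
\label{thm:projrigid}
Let $X$ and $X'$ be projective manifolds, let $\rho$ and $\rho'$ be injective, and suppose that all reflections have order two. If there is a filtered isomorphism $\alia\to\alia'$, then there are isomorphisms $X\to X'$ and $\g\to\g'$ which carry $G$, $\rho$ and $F$ to $G'$, $\rho'$ and $F'$.
\end{Theorem}
\begin{proof}
Lemma \ref{lem:filtered} and Theorem \ref{thm:conn}(a) give $\psi$ and a flat admissible form $\omega$ with $\loc(\omega)\cong\psi^*\loc'$. By Lemma \ref{lem:residue}(b) all exponents equal $\frac12$. So the residue is zero, and $\omega$ is holomorphic on $X$. Its monodromy is finite, so on a finite unramified cover of $X$ it has a horizontal frame. This frame is a holomorphic map from a compact connected manifold to $\GL(\g)$, and is constant. Hence $\omega=0$ and $\loc\cong\psi^*\loc'$. Since $\rho$ and $\rho'$ are injective, $X^\circ$ and $X'^\circ$ are the covers defined by the kernels of the monodromy. Therefore $\psi$ lifts to an isomorphism with the stated properties.
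\end{proof}

The filtration cannot be dropped here. Certain Automorphic Lie Algebras of free actions on elliptic curves are abstractly isomorphic to current algebras \cite{LO}.

\section{Concluding Remarks}
On vector spaces, and on projective manifolds with vanishing first Betti number, an Automorphic Lie Algebra corresponds to a polytope of local systems, of which the defining action is one member. Changing the reduction group amounts to moving to another point of the polytope. This mechanism requires no Cartan subalgebra and treats inner and outer actions alike.

Several questions remain. We have not classified the algebras on a general affine variety up to unfiltered isomorphism. Theorem \ref{thm:conn} and Proposition \ref{prop:germ} give necessary conditions there, but a full answer involves the classification of principal bundles on the variety. On projective manifolds with holomorphic $1$-forms the residue no longer determines the admissible form, and we have treated only reflections of order two. Finally, we have not tabulated the finitely many homomorphisms $\rho_\xi$ for the exceptional groups. For $\g=\slie(U)$ they are obtained by specialising representations of Hecke algebras, and a comparable algebraic description for the other simple Lie algebras would be of interest.

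\appendix
\section{Examples illustrating Theorems \ref{thm:lattice} and \ref{thm:proj}}

\begin{Example}[Linear representations]
\label{ex:linear}
Let $U$ be a $G$-module and $\g=\slie(U)$. Suppose that $\theta_H$ has $m_H$ distinct eigenvalues $e^{2\pi\im a_k/\nu_H}$ on $U$, with $0\le a_1<\dots<a_{m_H}<\nu_H$. An element of $\z_H$ acts by a scalar $\lambda_k$ on each eigenspace. It is fixed by the stabiliser of $H$, which commutes with $\theta_H$. With $b_k=(a_k+\lambda_k)/\nu_H$, the exponents are $b_l-b_k$ and $1-(b_l-b_k)$ for $k<l$. Up to a common shift of the $b_k$, the polytope is thus given by
\[
b_1<b_2<\dots<b_{m_H}<b_1+1 .
\]
It has a lattice point if and only if $m_H\le\nu'_H$ for all $H$. In particular, every such algebra of $S_4$ is an Automorphic Lie Algebra of $G_{25}$, and every such algebra of $S_5$ is one of $G_{32}$.
\end{Example}

\begin{Example}[The natural representation]
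\label{ex:natural}
Let $G$ be a reflection group of rank at least two and $\g=\slie(V)$. Equivariant matrices act on invariant vector fields, and so on rational vector fields on $Y$. By \eqref{eq:local}, near a general point of $D$ they are exactly the traceless endomorphisms which preserve both the span of $\partial_t,\partial_{y_k}$ and the span of $t\partial_t,\partial_{y_k}$. Hence $\alia$ consists of the traceless endomorphisms of the tangent sheaf of $Y$ which preserve the vector fields tangent to $D$. This depends only on $(Y,D)$.

For $S_3$, take coordinates $z,w$ on $V$ with invariants $a=zw$ and $b=(z^3+w^3)/2$. Identify $\slie(V)$ with $V\oplus\det V$, equipped with the cross product. A basis over $\C[a,b]$ is $e_1=(z,w)$, $e_2=(w^2,z^2)$ and $e_3=e_1\times e_2$. The inner products $e_1\cdot e_1=a$, $e_1\cdot e_2=b$ and $e_2\cdot e_2=a^2$ give
\[
[e_1,e_2]=e_3,\qquad[e_1,e_3]=be_1-ae_2,\qquad[e_2,e_3]=a^2e_1-be_2 .
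\]
The groups $G_4$, $G_8$ and $G_{16}$, of orders $24$, $96$ and $600$, have the same discriminant $a^3=b^2$ \cite{OS}. They therefore have this same Automorphic Lie Algebra.
\end{Example}

\begin{Example}[Kac coordinates are not enough]
\label{ex:S4}
Let $G=S_4$ act on $\slie_2$, either through its quotient $S_3$ or as the rotation group of the octahedron. The divisor $D$ is irreducible, and in both cases the transpositions act by involutions, so the Kac coordinates agree. By Theorem \ref{thm:rigid} the two algebras are not isomorphic.

Their polytopes differ as well. Let $H$ be the mirror of $(12)$, so that $\z_H$ is the axis of the rotation $\rho((12))$. In the first case $(34)$ fixes this axis pointwise, and $P$ is an interval. Its two points with exponents $\frac13$ and $\frac23$ realise the algebra with the group $G_{25}$. In the second case $(34)$ reverses the axis, so $P=\{0\}$, with the single exponent $\frac12$. This algebra does not come from $G_{25}$.
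\end{Example}

\begin{Example}[Polyhedral groups]
On the projective line the tetrahedral, octahedral and icosahedral groups have three branch points, with orders $(\nu,3,2)$ for $\nu=3,4,5$. Let $U$ be an irreducible projective representation of one of them, such that $\g=\slie(U)$ satisfies \eqref{eq:R}. Then $\g^G=0$, so $P_0=P$. The stabiliser of a mirror is the cyclic group $G_H$, so $P$ is as described in Example \ref{ex:linear}, with $m_H\le\nu$ at the first branch point. There are thus lattice points for $(\nu',3,2)$ whenever $\nu'\ge\nu$. By Theorem \ref{thm:proj}, each of these tetrahedral algebras is also octahedral and each of these octahedral algebras is also icosahedral, by isomorphisms which preserve pole orders. This is the pattern of coincidences found by computation in \cite{LS,KLS17}.
\end{Example}

\end{document}
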